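\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A H\"older theorem for the Bethe ansatz]{Weighted alternating sign matrices and a H\"older theorem for the Bethe ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If each $-1$ of an alternating sign matrix is given the weight $X$, then the weighted count is a simple product for $X=1,2,3$. We study the entropy of the same model on a cylinder as a function of the density, which the Bethe ansatz determines through an integral equation. For algebraic $X>0$ we prove that this function satisfies an algebraic differential equation if and only if the M\"obius transformation $z\mapsto 2-X-z^{-1}$ has finite order. For rational $X$ this happens precisely when $X=1,2,3$. The same dichotomy holds for the ground state energy of the XXZ spin chain at fixed magnetization. The method also shows that the ground state energy of the Lieb--Liniger gas and the capacitance of the circular plate capacitor satisfy no algebraic differential equation.
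\end{abstract}

\maketitle

\section{Introduction}

A square matrix over $\{0,1,-1\}$ is an \emph{Alternating Sign Matrix} (ASM) if the non-zero entries of every row and of every column read $1,-1,1,\ldots,-1,1$. In the \emph{$X$-enumeration} of ASMs, each entry $-1$ contributes a factor $X$. Product formulas are known for $X=1,2,3$, see \cite{MRR83,Zei96,Kup96}.

Fischer and Riegler \cite{FR15} approached a refined count of vertically symmetric ASMs, later established in \cite{FS21}, through the symmetrizations of the rational functions
\begin{equation}
\label{bethe}
\prod_{i=1}^{n} z_i^{k_i}\prod_{1\le i<j\le n}\frac{1+z_iz_j+(X-2)z_i}{z_j-z_i}.
\end{equation}
They showed that these specialize to the $X$-enumeration of Monotone Triangles with bottom row $(k_1,\ldots,k_n)$, and they closed their paper with the problem of evaluating them. The symmetrizations are Bethe wave functions of the six vertex model. The numerator in \eqref{bethe} vanishes when $z_j=\mu_X(z_i)$, where
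\[
\mu_X(z):=2-X-z^{-1},
\]
and this M\"obius transformation has order $3,2,3$ for $X=1,2,3$, respectively. Our aim is to show that, on the level of exponential growth rates, the order of $\mu_X$ decides whether the model has a solution in closed form.

The quantity we study is the following. Let $X>0$ and let $I,J$ be $n$-subsets of $\mathbb{Z}/N\mathbb{Z}$. Put $T(I,I)=2$. For $I\ne J$, put $T(I,J)=X^{|I\setminus J|}$ if the non-zero entries of $\mathbf{1}_J-\mathbf{1}_I$ alternate in sign around the circle, and $T(I,J)=0$ otherwise. This is the rule for consecutive rows of a Monotone Triangle, transferred to a cylinder. Equivalently, $T$ is the transfer matrix of the six vertex model with weights $(1,1,\sqrt X)$. If $\Lambda_{N,n}$ is its largest eigenvalue, then the \emph{entropy at density $s$} is
\[
f_X(s):=\lim_{\substack{N\to\infty,\ N\text{ even}\\ n/N\to s}}\frac1N\log\Lambda_{N,n},\qquad 0<s<\tfrac12 .
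\]
Lieb \cite{Lie67} and Sutherland \cite{Sut67} expressed $f_X$ through a linear integral equation on a finite interval. The equation is solved by Fourier analysis in the limit $s\to\frac12$, and it is trivial for $X=2$. Very recently, Bufetov and Obukhov \cite{BO26} found that for $X=1$ it is governed by a Painlev\'e VI transcendent, and they used it to determine the limit shape of ASMs. For general $X$, the limit shapes announced in \cite{Buf26} are left in terms of Fredholm determinants.

An analytic function $f(s)$ is \emph{differentially algebraic} if $P(s,f,f',\ldots,f^{(d)})=0$ for some non-zero complex polynomial $P$. Equivalently, it lies in a field of finite transcendence degree over $\C$ that is closed under differentiation. Otherwise it is \emph{hypertranscendental}, as is the Gamma function by H\"older's theorem. The differentially algebraic functions include the elementary, holonomic, elliptic and Painlev\'e functions. They are closed under arithmetic operations, integration, composition and inversion.

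\begin{theorem}
\label{main}
Let $X>0$.
\begin{enumerate}
\item If $\mu_X$ has finite order $m$, then $f_X$ satisfies an algebraic differential equation of order at most $9m+3$.
\item If $\mu_X$ has infinite order and $\pi$ is transcendental over $\Q(X)$, then $f_X$ is hypertranscendental.
\end{enumerate}
\end{theorem}

The condition on $\pi$ holds for all algebraic $X$ by Lindemann's theorem, and it fails for only countably many $X$. The order of $\mu_X$ is finite if and only if $X=2+2\cos\zeta$ with $\zeta/\pi\in\Q\cap(0,1)$. Such an $X$ is an algebraic integer in $(0,4)$, so we obtain the following.

\begin{corollary}
For algebraic $X>0$, the function $f_X$ is differentially algebraic if and only if $\mu_X$ has finite order. For rational $X>0$, it is differentially algebraic if and only if $X\in\{1,2,3\}$.
\end{corollary}

The same integral equation describes the periodic XXZ chain
\[
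-\frac12\sum_{j=1}^N\left(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}+\Delta\,\sigma^z_j\sigma^z_{j+1}\right),\qquad \Delta=1-\frac X2<1 .
\]
Let $e_\Delta(s)$ be its limiting ground state energy per site when a fraction $s$ of the spins point down.

\begin{theorem}
\label{xxz}
Both statements of Theorem~\ref{main} hold with $e_\Delta$ in place of $f_X$. In particular, the ground state energy of the Heisenberg antiferromagnet $(\Delta=-1)$ is a hypertranscendental function of the magnetization.
\end{theorem}

The best known equation of this kind is
\begin{equation}
\label{love}
\phi(u)-\frac1\pi\int_{-B}^B\frac{\phi(u')\,du'}{1+(u-u')^2}=1,\qquad -B\le u\le B .
\end{equation}
Love \cite{Lov49} showed that the capacitance of two coaxial discs of radius $B$ at distance $1$ is a constant multiple of $\int\phi$. Lieb and Liniger \cite{LL63} showed that the ground state energy $e(\gamma)$ of the one-dimensional Bose gas with coupling $\gamma$ is given by
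\begin{equation}
\label{ll}
\varrho=\frac1{2\pi}\int_{-B}^B\phi(u)\,du,\qquad \varrho^3e(1/\varrho)=\frac1{2\pi}\int_{-B}^Bu^2\phi(u)\,du .
\end{equation}
No solution of \eqref{love} in closed form is known; see the survey \cite{FLM22}. Our third result gives a reason.

\begin{theorem}
\label{bose}
The capacitance of the circular plate capacitor, as a function of $B$, and the Lieb--Liniger ground state energy $e(\gamma)$ are hypertranscendental.
\end{theorem}

The proofs of hypertranscendence rest on two observations. First, $\pi$ enters the integral equation only as a factor in front of the kernel. Since it is transcendental, a differential equation would remain valid with this factor replaced by an indeterminate. Second, each term of the Neumann series in this indeterminate has a pole one step further along an orbit of a transformation conjugate to $\mu_X$. A differential equation cannot produce infinitely many new poles of this kind.

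Several ingredients have predecessors. The use of poles of perturbation coefficients as a test of solvability is due to Guttmann and Enting \cite{GE96}, and Rechnitzer \cite{Rec06} used it to prove non-holonomicity. Descent to the field of coefficients and linearization of the equation are classical tools, see \cite{RG27}. Lemma~\ref{krein} goes back to Krein \cite{Kre55}. Lemma~\ref{partial} is a twisted version of the resolvent formula for integrable kernels \cite{IIKS90,TW94}, which also underlies the Painlev\'e equation in \cite{BO26}. For the non-integrable Ising models in a field and in three dimensions, differential transcendence was recently studied by means of Galois conjugation and cyclotomic poles \cite{LT26,LLQS26}. We know of no earlier result of this type for the functions considered here.

Section~\ref{sec:int} recalls the integral equation and expresses $f_X''$ through boundary values of its solutions. In Section~\ref{sec:twist} we add a twist parameter, after which these boundary values satisfy a closed system of differential equations. The system is finite if $\mu_X$ has finite order, as we explain in Section~\ref{sec:finite}. Section~\ref{sec:crit} provides a criterion for hypertranscendence, which is applied in Sections~\ref{sec:proof} and~\ref{sec:bose}. We end with some remarks on what remains open.

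\section{The integral equation and an expression for \texorpdfstring{$f_X''$}{f''}}
\label{sec:int}

We treat three regimes simultaneously, using the following notation with $j=1,2$.
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c|c}
 & X=2+2\cos\zeta,\ 0<\zeta<\pi & X=4 & X=2+2\cosh\eta,\ \eta>0\\ \hline
a_j(u) & \dfrac{\sin j\zeta}{\cosh u-\cos j\zeta} & \dfrac{j}{u^2+j^2/4} & \dfrac{\sinh j\eta}{\cosh j\eta-\cos u}\\
w(u) & e^u & u & e^{iu}\\
\chi(w)=dw/du & w & 1 & iw\\
t(w) & e^{i\zeta}w & w+i/2 & e^{-\eta}w\\
B_{\max} & \infty & \infty & \pi
\end{array}
\]
Let $\tau:=t\circ t$, and let $q$ be the slope of the affine map $\tau$, so that $q=e^{2i\zeta}$, $1$ or $e^{-2\eta}$. A comparison of multipliers at the fixed points shows that $\mu_X$ is conjugate to $\tau$. Thus the two maps have the same order. We put $w_j:=t^j(w(0))$ for $j\in\mathbb Z$ and
\[
g(u):=\frac12\log\frac{(w-w_2)(w-w_{-2})}{(w-w_0)^2},\qquad w=w(u).
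\]
This is a real even function with a logarithmic singularity at $u=0$. With $w=w(u)$ and $v=w(u')$, a direct computation gives
\begin{align}
\label{kernel}
i\,a_2(u-u')\,du'&=\left(\frac1{v-\tau w}-\frac1{v-\tau^{-1}w}\right)dv,\\
\label{source1}
i\,a_1(u)&=\frac{\chi(w_1)}{w-w_1}-\frac{\chi(w_{-1})}{w-w_{-1}},\\
\label{source2}
g'(u)&=\frac{\chi(w_2)}{2(w-w_2)}+\frac{\chi(w_{-2})}{2(w-w_{-2})}-\frac{\chi(w_0)}{w-w_0}.
\end{align}

For $0<B<B_{\max}$, a parameter $\lambda$ and a function $h$, let $\widehat h$ be the solution of
\begin{equation}
\label{dress}
\widehat h(u)-\lambda\int_{-B}^Ba_2(u-u')\,\widehat h(u')\,du'=h(u),
\end{equation}
and let $h^\sharp(B):=\widehat h(B)$ be its value at the endpoint. Integrals through a simple pole at $u=0$ are principal values throughout the paper. If $|\lambda|\le\frac1{2\pi}$, the integral operator has norm less than $1$ on $C[-B,B]$. Hence
\[
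\widehat h(u)=h(u)+\int_{-B}^B R(u,u')h(u')\,du',
\]
where the resolvent kernel satisfies $R(u,u')=R(u',u)=R(-u,-u')$. Rescaling the interval to $[-1,1]$ shows that all quantities below are real analytic in $B$.

We take the following theorem from the literature. The formulas are due to Lieb, Sutherland, and Yang and Yang \cite{Lie67,Sut67,YY66}. The condensation of Bethe roots on which they rest is proved in \cite{Koz18,DKKMT22}, and the latter paper treats the transfer matrix for all $\Delta<1$.

\begin{theorem}
\label{known}
Let $\lambda=-\frac1{2\pi}$. Then $\widehat{a_1}$ is positive on $[-B,B]$, and $s=\frac1{2\pi}\int_{-B}^B\widehat{a_1}$ defines an increasing bijection from $(0,B_{\max})$ onto $(0,\frac12)$. Moreover,
\[
f_X(s)=\frac1{2\pi}\int_{-B}^Bg\,\widehat{a_1},\qquad e_\Delta(s)=-\frac\Delta2-C\int_{-B}^Ba_1\,\widehat{a_1},
\]
where $C>0$ depends only on $\Delta$.
\end{theorem}

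We abbreviate
\[
r:=R(B,-B),\qquad Z:=1^\sharp,\qquad \rho:=a_1^\sharp,\qquad \nu:=(g')^\sharp,\qquad \xi:=\int_{-B}^B\widehat{a_1}.
\]
These are functions of $B$ and $\lambda$. A prime on such a function denotes the derivative with respect to $B$.

\begin{lemma}
\label{krein}
Let $h_1,h_2$ be smooth or equal to $g$. Suppose that both are even (upper sign) or both are odd (lower sign). Then
\[
(h_1^\sharp)'=(h_1')^\sharp\pm2r\,h_1^\sharp\qquad\text{and}\qquad\frac d{dB}\int_{-B}^Bh_1\widehat{h_2}=2h_1^\sharp h_2^\sharp .
\]
\end{lemma}

\begin{proof}
Differentiate \eqref{dress} with respect to $B$, and also with respect to $u$, integrating by parts in the second case. This gives
\begin{align*}
\partial_B\widehat h(u)&=R(u,B)\widehat h(B)+R(u,-B)\widehat h(-B),\\
\partial_u\widehat h(u)&=\widehat{h'}(u)-R(u,B)\widehat h(B)+R(u,-B)\widehat h(-B).
\end{align*}
For $h=g$ the integration by parts produces a principal value, because $g$ is even. The sum of the two equations at $u=B$ is the first claim. By the first equation and the symmetry of $R$, the derivative in the second claim equals $\widehat{h_1}(B)\widehat{h_2}(B)+\widehat{h_1}(-B)\widehat{h_2}(-B)$.
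\end{proof}

In particular, $Z'=2rZ$ and hence $Z>0$. For even $h$ we have $(h^\sharp/Z)'=(h')^\sharp/Z$. Furthermore,
\begin{equation}
\label{xi}
\xi'=2Z\rho .
\end{equation}
Now let $\lambda=-\frac1{2\pi}$, so that $\xi=2\pi s$. Since $\xi'>0$, the functions $f_X$ and $e_\Delta$ are real analytic on $(0,\frac12)$. The lemma gives $f_X'(s)=g^\sharp/Z$, and therefore
\begin{equation}
\label{second}
f_X''(s)=\pi\,\frac{\nu}{Z^2\rho},\qquad e_\Delta'(s)=-2\pi C\,\frac\rho Z .
\end{equation}

We also need to know where the coefficients of these functions lie. Let $F\subset\C$ be the algebraic closure of $\Q(X)$. The Laurent coefficients of $a_1,a_2,g'$ at $u=0$ belong to $F$. We may therefore integrate the Neumann series term by term, where the coefficient of $\lambda^n$ is $O(B^{n-1})$, and find
\begin{equation}
\label{arith}
r,\ Z,\ \rho,\ \xi,\ B\nu\in F[\lambda][[B]].
\end{equation}
Here $Z=1+O(B)$, $\rho=a_1(0)+O(B)$ and $\xi=2a_1(0)B+O(B^2)$, with $a_1(0)\neq0$. For each fixed $\lambda$, these series converge near $B=0$.

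\section{Extending the resolvent by a twist parameter}
\label{sec:twist}

The kernel \eqref{kernel} is a difference of two Cauchy kernels. We now weight them by $S$ and $S^{-1}$, where $S$ is an indeterminate. Let $B$ be small, $\alpha:=w(-B)$ and $\beta:=w(B)$. In this section every integral runs from $\alpha$ to $\beta$ along the image of $[-B,B]$.

Put $\kappa:=-i\lambda$. For a word $\eps\in\{1,-1\}^n$, let $|\eps|:=\eps_1+\dots+\eps_n$ and
\[
\Pi_\eps(v_0,\ldots,v_n):=\prod_{j=1}^n\frac{\kappa\,\eps_jS^{\eps_j}}{v_j-\tau^{\eps_j}v_{j-1}} .
\]
The denominators do not vanish for small $B$, because $\tau w_0\ne w_0$. For $z\in\{w_0,w_{\pm1},w_{\pm2}\}$ we define
\begin{align*}
U(w)&:=\sum_\eps\int\Pi_\eps(w,v_1,\ldots,v_n)\,dv_1\cdots dv_n,\\
V(v)&:=\sum_\eps\int\Pi_\eps(v_0,\ldots,v_{n-1},v)\,dv_0\cdots dv_{n-1},\\
\cR(w,v)&:=\sum_{\eps\neq\emptyset}\int\Pi_\eps(w,v_1,\ldots,v_{n-1},v)\,dv_1\cdots dv_{n-1},\\
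H_z(w)&:=\sum_\eps\int\frac{\Pi_\eps(w,v_1,\ldots,v_n)}{z-v_n}\,dv_1\cdots dv_n,\qquad\quad J_z:=\int H_z(w)\,dw .
\end{align*}
The sums range over words of all lengths. The empty word contributes $1$ to $U$ and $V$, and $1/(z-w)$ to $H_z$. In each of these series, the coefficient of $\lambda^n$ is a Laurent polynomial in $S$ with exponents between $-n$ and $n$.

At $S=1$ we recover the Neumann series of \eqref{dress}, by \eqref{kernel}. Together with \eqref{source1} and \eqref{source2}, this shows that at $S=1$
\begin{equation}
\label{recover}
\begin{gathered}
Z=U(\beta),\qquad r=\chi(\alpha)\cR(\beta,\alpha),\qquad \rho=i\chi(w_1)H_{w_1}(\beta)-i\chi(w_{-1})H_{w_{-1}}(\beta),\\
\nu=\chi(w_0)H_{w_0}(\beta)-\tfrac12\chi(w_2)H_{w_2}(\beta)-\tfrac12\chi(w_{-2})H_{w_{-2}}(\beta).
\end{gathered}
\end{equation}

For $A=\sum_kA_kS^k$, we write
\[
A^*:=\sum_kq^kA_kS^k\qquad\text{and}\qquad\Phi_{v,w}(A):=\sum_k\frac{A_kS^k}{v-\tau^kw}.
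\]

\begin{lemma}
\label{partial}
With $\theta:=\kappa(S-S^{-1})$, we have
\[
\cR(w,v)=\Phi_{v,w}\big(\theta\,U(w)V(v)^*\big)\qquad\text{and}\qquad H_z(w)=\Phi_{z,w}\big(U(w)(1+\theta J_z^*)\big).
\]
\end{lemma}

\begin{proof}
Since $\tau$ is affine with slope $q$, induction on $n$ gives
\begin{equation}
\label{telescope}
v_n-\tau^{|\eps|}v_0=\sum_{j=1}^nq^{\eps_{j+1}+\dots+\eps_n}\,(v_j-\tau^{\eps_j}v_{j-1}).
\end{equation}
Multiply the term of $\cR(w,v)$ indexed by $\eps$, which has degree $|\eps|$ in $S$, by \eqref{telescope} with $v_0=w$ and $v_n=v$. The $j$-th summand cancels the $j$-th denominator, and the integrand becomes
\[
\Pi_{(\eps_1,\ldots,\eps_{j-1})}(v_0,\ldots,v_{j-1})\cdot\kappa\,\eps_jS^{\eps_j}\cdot\Pi_{(\eps_{j+1},\ldots,\eps_n)}(v_j,\ldots,v_n)^* .
\]
The integral now factorizes. The sum over all $\eps$ and $j$ is $U(w)\,\theta\,V(v)^*$, which proves the first formula.

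For the second formula, multiply the term of $H_z(w)$ indexed by $\eps$ by
\[
z-\tau^{|\eps|}w=(z-v_n)+(v_n-\tau^{|\eps|}w).
\]
The first summand yields $U(w)$. By \eqref{telescope}, the second yields $U(w)\,\theta\,J_z^*$.
\end{proof}

Let $U_+:=U(\beta)$, $U_-:=U(\alpha)$, $V_+:=V(\beta)$ and $V_-:=V(\alpha)$.

\begin{lemma}
\label{system}
As functions of $B$, these series satisfy
\begin{align*}
U_-'&=2\chi(\beta)\,\cR(\alpha,\beta)\,U_+, & U_+'&=2\chi(\alpha)\,\cR(\beta,\alpha)\,U_-,\\
V_-'&=2\chi(\beta)\,\cR(\beta,\alpha)\,V_+, & V_+'&=2\chi(\alpha)\,\cR(\alpha,\beta)\,V_-,
\end{align*}
and $J_z'=\chi(\beta)V_+H_z(\beta)+\chi(\alpha)V_-H_z(\alpha)$.
\end{lemma}

\begin{proof}
For the moment, let $\alpha=w(u_-)$ and $\beta=w(u_+)$ vary independently. Differentiation with respect to $\beta$ sets one of the integration variables equal to $\beta$, which cuts the integral into two factors. Therefore
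\[
\partial_\beta U(w)=\cR(w,\beta)U(\beta),\qquad\partial_\beta V(v)=V(\beta)\cR(\beta,v),\qquad\partial_\beta J_z=V(\beta)H_z(\beta).
\]
The derivatives with respect to $\alpha$ are obtained by replacing $\beta$ by $\alpha$ and changing the sign. This proves the equation for $J_z$.

A translation of $u$ acts on $w$ by an affine map that commutes with $\tau$, and it preserves the differential forms that are integrated in $U$ and $V$. Thus $U_\pm$ and $V_\pm$ depend only on $u_+-u_-=2B$. We may therefore compute $d/dB$ as $2\partial_{u_+}$ for $U_-$ and $V_-$, and as $-2\partial_{u_-}$ for $U_+$ and $V_+$. This gives the other four equations.
\end{proof}

The two lemmas together form a closed system of differential equations for nine series: $U_\pm$, $V_\pm$ and the five $J_z$.

\section{The case that \texorpdfstring{$\mu_X$}{mu} has finite order}
\label{sec:finite}

\begin{proof}[Proof of the first part of Theorems~\ref{main} and~\ref{xxz}]
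Suppose that $\tau^m$ is the identity, so that also $q^m=1$. Then $A\mapsto A^*$ and $\Phi_{v,w}$ are well defined modulo $S^m-1$. Let $\lambda=-\frac1{2\pi}$. For small $B$, all series of Section~\ref{sec:twist} converge absolutely and locally uniformly when $|S|=1$, so we may collect their coefficients according to the exponent of $S$ modulo $m$. The nine series then give $9m$ analytic functions of $B$.

Let $E$ be the field generated over $\C$ by these functions and $\beta$. It contains $\alpha$, which equals $1/\beta$, and its transcendence degree is at most $9m+1$. By Lemmas~\ref{partial} and~\ref{system}, it is closed under $d/dB$. By Lemma~\ref{partial} and \eqref{recover}, it contains $Z$, $\rho$ and $\nu$. Hence it is also closed under $d/ds=\pi(Z\rho)^{-1}d/dB$, and by \eqref{second} it contains $f_X''$ and $e_\Delta'$.

Any $9m+2$ consecutive derivatives of one of these two functions are therefore algebraically dependent. The resulting equations hold for small $s$, and by analyticity on all of $(0,\frac12)$.
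\end{proof}

\section{A criterion for hypertranscendence}
\label{sec:crit}

From now on we use $\beta=w(B)$ as the variable. We regard functions of $B$ as germs at a base point $w(B_0)$, where $B_0>0$ is small.

Let $\Sigma\subset\C$ be a finite set not containing the base point. Put $\cP^0(\Sigma):=\C$, and let $\cP^{d+1}(\Sigma)$ consist of the germs $p$ with
\[
\frac{dp}{d\beta}=\sum_{c\in\Sigma}\frac{p_c}{\beta-c},\qquad p_c\in\cP^d(\Sigma).
\]
The union $\cP(\Sigma)$ of this increasing sequence of spaces is an algebra, by the product rule. Its elements are the \emph{hyperlogarithms} with singularities in $\Sigma$. They can be continued along every path in $\C\setminus\Sigma$. By induction on $d$, they grow at most like a power of a logarithm in sectors at the points of $\Sigma\cup\{\infty\}$.

Let $\cA$ be the ring spanned by the products $\varphi p$ of a rational function $\varphi\in\C(\beta)$ and a hyperlogarithm $p$. For $b\in\C$, let $\cP_b$ be the union of all $\cP(\Sigma)$ with $b\notin\Sigma$. Let $\cA_b$ be the ring spanned by the products $\varphi p$ with $\varphi$ regular at $b$ and $p\in\cP_b$. The rings $\cA$ and $\cA_b$ are closed under differentiation. Every branch of an element of $\cA_b$ is holomorphic at $b$, and each element of $\cA$ lies in $\cA_b$ for all but finitely many $b$.

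\begin{lemma}
\label{branch}
Let $\ell\in\cA$ be non-zero. For all but finitely many $b$, the following holds for every non-zero $p\in\cP_b$: there is a path to $b$ along which the continuations of $\ell$ and $p$ are both non-zero at $b$.
\end{lemma}

\begin{proof}
A loop $\gamma$ in $\C\setminus\Sigma$ acts by analytic continuation. Induction on $d$ shows that $\gamma-1$ maps $\cP^d(\Sigma)$ into $\cP^{d-1}(\Sigma)$, where $\cP^{-1}(\Sigma)=0$. Thus every sufficiently long product of operators $\gamma-1$ annihilates $\ell$.

Apply a longest product that does not annihilate $\ell$. The result is a non-zero linear combination of branches of $\ell$. It is single-valued and of moderate growth, so it is a rational function $\varphi$. Discard the finitely many $b$ for which $\ell\notin\cA_b$ or $\varphi(b)=0$. For any other $b$, some branch of $\ell$ is non-zero at $b$.

The same procedure applied to $p$ gives a non-zero single-valued function of logarithmic growth, which is a constant. So some branch of $p$ is non-zero at $b$ as well.

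Continue $\ell$ and $p$ to $b$ along a path that is good for $\ell$. Let $\gamma$ be a loop based at $b$ that turns this path into one that is good for $p$. As $\gamma-1$ acts nilpotently, the values $(\gamma^j\ell)(b)$ and $(\gamma^jp)(b)$ are polynomials in $j\ge0$. The first is non-zero at $j=0$ and the second at $j=1$. Hence both are non-zero for large $j$.
\end{proof}

For a series $y$, let $y_n$ denote the coefficient of $\lambda^n$. In the next proposition, $\xi$ stands for an arbitrary series.

\begin{proposition}
\label{criterion}
Let $\xi\in F[\lambda][[B]]$ satisfy $\xi=cB+O(B^2)$ with $c\in F\setminus\{0\}$, and let $y\in F[\lambda]((B))$. Define $G\in F[\lambda]((x))$ by $y=G(\xi)$. Assume that all $\xi_n$ and $y_n$ are convergent and belong to $\cA$, and that $\xi_0'$ is a rational function of $\beta$. Suppose that there are distinct points $b_1,b_2,\ldots$ such that, for all large $n$ and $b=b_n$,
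\begin{enumerate}
\item[(i)] $\xi_j,y_j\in\cA_b$ for $j<n$, and $(\beta-b)\,\xi_n'\in\cA_b$;
\item[(ii)] $y_n\in\dfrac p{\beta-b}+\cA_b$ for some non-zero $p\in\cP_b$.
\end{enumerate}
Then the specialization of $G(x)$ at any $\lambda_0\in\C$ that is transcendental over $F$ is hypertranscendental.
\end{proposition}

\begin{proof}
Suppose that the specialization is differentially algebraic. Then finitely many monomials in $x$ and the derivatives of $G$ are linearly dependent over $\C$ at $\lambda=\lambda_0$. They are Laurent series with coefficients in $F(\lambda_0)$, so they are dependent over this field. Since $\lambda_0$ is transcendental over $F$, there is a non-zero polynomial $P$ over $F$ such that
\begin{equation}
\label{ade}
P(\lambda,x,G,G',\ldots,G^{(d)})=0
\end{equation}
identically in $\lambda$ and $x$. We choose $P$ of least total degree in its last $d+1$ arguments. This degree is positive. By minimality, the partial derivatives $P_0,\ldots,P_d$ with respect to these arguments do not all vanish at $G$.

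We now substitute $x=\xi_0(B)$. Then each coefficient $G_n$ becomes a function of $B$, and $d/dx$ becomes
\[
D=\frac{\chi(\beta)}{\xi_0'}\,\frac d{d\beta}.
\]
The factor $\chi/\xi_0'$ is a non-zero rational function, so it is regular and non-zero at $b_n$ for large $n$. Taylor's formula gives $y=\sum_{j\ge0}(\xi-\xi_0)^jD^jG/j!$. Hence $G_0=y_0$, and for $n\geq1$ the function $y_n-G_n-\xi_nDG_0$ is a polynomial in the $\xi_j$ and $D^iG_j$ with $j<n$. By induction, all $G_n$ lie in $\cA$. For large $n$ and $b=b_n$, conditions (i) and (ii) give
\begin{equation}
\label{pole}
G_0,\ldots,G_{n-1}\in\cA_b\qquad\text{and}\qquad G_n\in\frac p{\beta-b}-\xi_nDG_0+\cA_b .
\end{equation}

Next we linearize \eqref{ade}. Let $\lambda^e$ be the lowest power of $\lambda$ that occurs in one of $P_0,\ldots,P_d$, evaluated at $G$. Let $\ell_i\in\cA$ be the coefficient of $\lambda^e$ in $P_i$. Then $L:=\sum_i\ell_iD^i$ is a non-zero operator that does not depend on $n$. Let $\ell$ be its leading coefficient.

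For $n>e$, write $G=G_{<n}+\lambda^n\widetilde G$ with $G_{<n}=\sum_{j<n}G_j\lambda^j$. Expanding $P$ around $G$, we find
\[
P(\lambda,\xi_0,G_{<n},\ldots,D^dG_{<n})=-\lambda^n\sum_iP_i\,D^i\widetilde G+O(\lambda^{2n}).
\]
As $n+e<2n$, the coefficient of $\lambda^{n+e}$ on the right-hand side is $-LG_n$. For large $n$ and $b=b_n$, the left-hand side lies in $\cA_b[\lambda]$ by \eqref{pole}. So $LG_n\in\cA_b$, and the coefficients $\ell_i$ lie in $\cA_b$ too.

By Lemma~\ref{branch}, if $n$ is large, there is a path to $b$ along which $\ell(b)\ne0$ and $p(b)\neq0$. We may perturb it so that it meets no singularity of the finitely many functions involved before its endpoint. Along this path, $G_n$ solves an inhomogeneous linear differential equation for which $b$ is an ordinary point. Hence $G_n$ is holomorphic at $b$.

On the other hand, $\xi_n$ has at most a logarithmic singularity at $b$ by (i). So \eqref{pole} shows that $(\beta-b)G_n$ tends to $p(b)\ne0$ as $\beta\to b$. This is a contradiction.
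\end{proof}

\section{Proof of Theorems \texorpdfstring{\ref{main}}{1.1} and \texorpdfstring{\ref{xxz}}{1.3}}
\label{sec:proof}

It remains to treat the case that $\mu_X$, and therefore $t$, has infinite order. Then the points $w_j$ are distinct. If $X\ne4$, they are also different from $0$ and from all $-w_k$, while for $X=4$ we have $w_0=0$ and $-w_k=w_{-k}$. We put
\[
\Sigma_n:=\{0\}\cup\{\pm w_j:|j|\le n\},\qquad W_{l,n}:=\{w_j: j\equiv l\bmod2,\ |j|\le|l|+2n\}.
\]
None of these sets contains the base point.

\begin{lemma}
\label{letters}
The coefficients of $\lambda^nS^k$ in $U_\pm$ and $V_\pm$ belong to $\cP(\Sigma_n)$. The coefficient of $\lambda^nS^k$ in $J_{w_l}$ belongs to $\cP(\Sigma_n\cup W_{l,n})$.
\end{lemma}

\begin{proof}
Insert Lemma~\ref{partial} into Lemma~\ref{system}, and divide by $\chi(\beta)$ to obtain derivatives with respect to $\beta$. The rational functions that appear in the equations for $U_\pm$ and $V_\pm$ are
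\[
\frac{c}{\beta-\tau^k\alpha}\quad\text{and}\quad\frac c{\alpha-\tau^k\beta},\qquad c\in\{1,\chi(\alpha)/\chi(\beta)\}.
\]
Those in the equation for $J_z$ are
\[
\frac1{z-\tau^k\beta}\quad\text{and}\quad\frac{\chi(\alpha)/\chi(\beta)}{z-\tau^k\alpha}.
\]
At order $\lambda^n$, only $|k|\le n$ occurs.

If $X=4$, then $\alpha=-\beta$ and $\chi=1$. Otherwise $\alpha=1/\beta$, $\tau^kw=q^kw$ and $\chi(\alpha)/\chi(\beta)=\beta^{-2}$. In both cases all these functions have only simple poles and vanish at infinity. The poles lie in $\Sigma_n$ for the first group, and in $\{0\}\cup W_{l,n}$ for the second group with $z=w_l$.

The series $\theta$ is divisible by $\lambda$. So the derivatives of $U_\pm$ and $V_\pm$ at order $\lambda^n$ involve only their coefficients of lower order. Likewise, the derivative of $J_z$ at order $\lambda^n$ involves $J_z$ only at lower orders. The lemma follows by induction on $n$, starting from $U_\pm=V_\pm=1+O(\lambda)$.
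\end{proof}

\begin{lemma}
\label{newpole}
All $Z_j,\nu_j,\rho_j,\xi_j$ belong to $\cA$. Let $n\ge1$ and $b=w_{2n+1}$. Then $Z_j,\nu_j\in\cA_b$ for $j\le n$, and $\rho_j,\xi_j\in\cA_b$ for $j<n$. Moreover,
\[
\rho_n\in\frac p{\beta-b}+\cA_b
\]
for some non-zero $p\in\cP_b$, and $(\beta-b)\xi_n'\in\cA_b$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{partial} and~\ref{letters}, the coefficient of $\lambda^jS^k$ in $H_{w_l}(\beta)$ has the form
\begin{equation}
\label{form}
\frac{p_{l,j,k}}{w_l-\tau^k\beta},\qquad |k|\le j,\qquad p_{l,j,k}\in\cP(\Sigma_j\cup W_{l,j-1}),
\end{equation}
where $W_{l,-1}$ is read as the empty set. The denominator vanishes at $\beta=w_{l-2k}$.

Let $j\le n$. The point $b$ does not lie in $\Sigma_n$, in $W_{\pm1,n-1}$, or in $W_{l,n}$ for even $l$. So all numerators in \eqref{form} belong to $\cP_b$. A denominator vanishes at $b$ only if $l-2k=2n+1$, and this forces $(l,j,k)=(1,n,-n)$. In view of \eqref{recover}, this proves the claims on $Z$, $\nu$ and $\rho$, with $p$ a non-zero constant multiple of $p_{1,n,-n}$.

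We must check that $p_{1,n,-n}\ne0$. The only word that contributes to $\lambda^nS^{-n}$ is $(-1,\ldots,-1)$. Its integrand tends to a non-zero constant as $B\to0$, so the integral is asymptotic to a non-zero multiple of $B^n$.

Finally, consider $d\xi/d\beta=2Z\rho/\chi(\beta)$. Each function $1/\big(\chi(\beta)(w_{\pm1}-\tau^k\beta)\big)$ has simple poles and vanishes at infinity. Therefore \eqref{form} gives $\xi_j\in\cP(\Sigma_j\cup W_{1,j})$, which lies in $\cA_b$ for $j<n$. By \eqref{xi} we also have $\xi_n'\in2\rho_n+\cA_b$.
\end{proof}

\begin{proof}[Proof of the second part of Theorems~\ref{main} and~\ref{xxz}]
We apply Proposition~\ref{criterion} with $b_n=w_{2n+1}$ and $\lambda_0=-\frac1{2\pi}$, which is transcendental over $F$ by assumption. We take
\[
y=\frac{\nu}{Z^2\rho}\qquad\text{or}\qquad y=\frac\rho Z .
\]
By \eqref{arith}, $\xi$ and $y$ lie in the required rings. The functions $Z_0=1$, $\rho_0=a_1(B)$, $\nu_0=g'(B)$ and $\xi_0'=2a_1(B)$ are non-zero rational functions of $\beta$. They are thus regular and non-zero at $b=b_n$ for large $n$.

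Lemma~\ref{newpole} now gives condition (i), and it gives
\[
y_n\in-\frac{\nu_0}{\rho_0^2}\,\rho_n+\cA_b\qquad\text{or}\qquad y_n\in\rho_n+\cA_b,
\]
respectively. The rational factor $-\nu_0/\rho_0^2$ may be replaced by its value at $b$, since the difference contributes an element of $\cA_b$. So (ii) holds as well.

Hence $G(x)$ is hypertranscendental at $\lambda=\lambda_0$. By \eqref{second}, it is a non-zero constant multiple of the Laurent expansion at $x=0$ of $f_X''(x/2\pi)$ or of $e_\Delta'(x/2\pi)$, respectively. If $f_X$ or $e_\Delta$ were differentially algebraic on some subinterval of $(0,\frac12)$, then so would be its derivatives. By analyticity, their equations would hold for these expansions, which is impossible.
\end{proof}

\section{Proof of Theorem \texorpdfstring{\ref{bose}}{1.4}}
\label{sec:bose}

We work in the regime $X=4$, where $a_2(u)=2/(1+u^2)$, $\beta=B$ and $F=\overline\Q$. Equation \eqref{love} says that $\phi=\widehat1$ for $\lambda=+\frac1{2\pi}$.

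\begin{proposition}
\label{rtrans}
For $\lambda=\pm\frac1{2\pi}$, the function $r(B)$ is hypertranscendental.
\end{proposition}

\begin{proof}
By \eqref{recover} and Lemmas~\ref{partial} and~\ref{letters}, we have $r_0=0$ and
\[
r_n=\sum_{|k|\le n}\frac{p_{n,k}}{2B+ik},\qquad p_{n,k}\in\cP(\Sigma_{n-1}),\qquad n\ge1,
\]
where the $k$-th summand is the coefficient of $\lambda^nS^k$ in $\cR(\beta,\alpha)$. The point $b_n=w_n=in/2$ does not lie in $\Sigma_{n-1}$. Among the denominators in $r_1,\ldots,r_n$, only the one with $k=-n$ in $r_n$ vanishes at $b_n$. Its summand comes from the single word $(-1,\ldots,-1)$, so it is asymptotic to a non-zero multiple of $B^{n-1}$ as $B\to0$. Thus $p_{n,-n}\neq0$, and Proposition~\ref{criterion} applies with $y=r$ and with $B$ in the role of $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bose}]
Let $\lambda=\frac1{2\pi}$ and let $\varrho$ be as in \eqref{ll}. Lemma~\ref{krein} gives
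\[
\varrho'=Z^2/\pi\qquad\text{and}\qquad r=Z'/(2Z)=\varrho''/(4\varrho').
\]
The capacitance is a constant multiple of $\varrho$. If it were differentially algebraic, then so would be $r$, contrary to Proposition~\ref{rtrans}.

Now put $\mathcal E:=\varrho^3e(1/\varrho)$. By \eqref{ll} and Lemma~\ref{krein},
\[
\frac{d\mathcal E}{d\varrho}=\frac{(u^2)^\sharp}Z,\qquad\left(\frac{(u^2)^\sharp}Z\right)'=\frac{2u^\sharp}Z,\qquad(u^\sharp Z)'=Z^2 .
\]
Both $u^\sharp Z$ and $\pi\varrho$ vanish at $B=0$ and have derivative $Z^2$, so they are equal. It follows that
\[
\frac{d^2\mathcal E}{d\varrho^2}=\frac{2\pi^2\varrho}{Z^4}.
\]
Suppose that $e(\gamma)$ is differentially algebraic. Then $\varrho$, $\mathcal E$ and the derivatives of $\mathcal E$ with respect to $\varrho$ generate a field of finite transcendence degree, over which $Z$ is algebraic. After adjoining $Z$, the field is closed under $d/d\varrho$, and hence under $d/dB=\pi^{-1}Z^2\,d/d\varrho$. It therefore contains $r$ and all its derivatives with respect to $B$. This again contradicts Proposition~\ref{rtrans}.
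\end{proof}

\section{Some remarks on the scope of Theorem \texorpdfstring{\ref{main}}{1.1}}

The mechanism is already visible in the first two terms for $X=4$:
\[
r_1=\frac2{1+4B^2},\qquad r_2=\frac{2B\arctan2B+\log(1+4B^2)}{B(1+B^2)} .
\]
The first term has poles at $\pm i/2$, and the second acquires poles at $\pm i$. When $\mu_X$ has finite order, the corresponding sequence of poles is periodic and the argument breaks down, as it must.

The bound $9m+3$ is far from sharp for small $m$. For $X=2$ we have $a_2=0$, and \eqref{second} reduces to $f_2''(s)=-\pi/\sin\pi s$. For $X=1$, the resolvent is described by a second order equation in \cite{BO26}. It would be interesting to determine the minimal order in general.

We have not proved the second part of Theorem~\ref{main} for the countably many transcendental $X$ that are algebraic over $\Q(\pi)$. The condition on $\pi$ is used only to pass from $\lambda_0$ to an indeterminate in \eqref{ade}, and we expect that it can be removed.

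Finally, our results concern growth rates as functions of the density. They do not exclude formulas for particular bottom rows in \eqref{bethe}, nor expressions for $f_X$ in terms of functions such as $\Gamma$ that are themselves hypertranscendental.

\end{document}
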